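\documentclass{amsart}

\usepackage{proof,stmaryrd,amssymb,amsmath,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand\I{\mathsf{I}}
\newcommand\ot{\otimes}
\newcommand\id{\mathsf{id}}
\newcommand\At{\mathsf{At}}
\newcommand\Fsk{\mathbf{Fsk}}
\newcommand\Wir{\mathbf{Wir}}
\newcommand\wir{\mathsf{wir}}
\newcommand\step{\mathsf{step}}
\newcommand\hx{\mathsf{x}}
\newcommand\hy{\mathsf{y}}
\newcommand\anc{\sqsubseteq}
\newcommand\sem[2]{\llbracket #1 \mid #2 \rrbracket}
\newcommand\sL[3]{#1 \mid #2 \longrightarrow_{\mathsf L} #3}
\newcommand\sR[3]{#1 \mid #2 \longrightarrow_{\mathsf R} #3}

\begin{document}

\title[Skew Monoidal Categories with Arbitrary Generators]{Coherence for Skew Monoidal Categories \\ with Arbitrary Generators}
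\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uustalu, Veltri and Zeilberger found canonical derivations for the maps of the free skew monoidal category on a set of objects, and deduced procedures for comparing and enumerating these maps. We extend their coherence theorem to the free skew monoidal category on any signature, with generating maps between arbitrary formulae. Every map again has exactly one canonical derivation. It is moreover determined by its image in a concrete strictly associative model, so that equality is decidable in linear time. Homsets can be enumerated without repetition, but existence of a map is undecidable for a fixed finite signature. We also answer the question of the same authors about ordering derivations. Without generating maps, two inequalities between structural maps axiomatize the pointwise order induced by the functor of Lack and Street, and each non-empty homset has a least element, computable in linear time. With generating maps, this inequational theory remains decidable.
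\end{abstract}

\maketitle

\section{Introduction}

A skew monoidal category, in the sense of Szlach\'anyi \cite{Szl}, has a tensor product whose associativity and unit constraints point in a fixed direction and may fail to be invertible. Such categories describe bialgebroids, and they are the setting in which relative monads become monoids \cite{ACU}. Not every formal diagram commutes in them, so one needs a method for telling which diagrams do.

Lack and Street \cite{LS} gave such a method by mapping the free skew monoidal category on one object faithfully into a category $\Delta_\bot$ of ordinals. Bourke and Lack \cite{BL} characterized the image. Uustalu, Veltri and Zeilberger \cite{UVZ} then proved that the maps of the free skew monoidal category on a set of atoms correspond bijectively to the derivations of a focused sequent calculus. This decides equality and existence of maps and enumerates every homset. Their approach has since been carried over to partially normal, symmetric, closed and distributive variants \cite{UVZ:normal,Vel,UVZ:closed,UVW,VW}.

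In these works the generating data involve atoms only: they form a set, a category or a skew multicategory. A calculation in a skew monoidal category, however, will often involve given maps between compound objects, such as $X \to X \ot \I$ or $X \ot Y \to Y \ot X$. For monoidal categories, allowing such maps takes us from Mac Lane's theorem to the string diagrams of Joyal and Street \cite{JS}. In the skew case, string diagrams and ordinals are insufficient even in combination. Two maps $\I \to \I$ commute in every monoidal category and in $\Delta_\bot$, and yet they need not commute in a skew monoidal category.

Here we prove the coherence theorem of \cite{UVZ} for an arbitrary signature, with no condition on the domains or codomains of the generators. We add one rule to the focused calculus, which applies a generator after as little structural work as possible, and show that each map has exactly one derivation. Uniqueness comes from an invariant, the \emph{wiring} of a map, which extends the functor of Lack and Street. Wirings decide equality in linear time. Of the three algorithmic conclusions of \cite{UVZ}, equality and enumeration thus hold for all finite signatures. We show that the third, decidability of existence, does not.

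We also strengthen the theorem from equations to inequalities. The conclusion of \cite{UVZ} suggests that derivations carry a canonical partial order, with a preferred derivation of each derivable sequent, and asks whether it is the order inherited from $\Delta_\bot$. The order is not defined there. We define it by orienting the examples of non-commuting diagrams given in that paper, and prove that the answer is yes.

Section~\ref{sec:sig} introduces signatures and restates the known description of structural maps in terms of trees. Section~\ref{sec:canon} presents the calculus and proves it complete. Section~\ref{sec:wir} constructs wirings and derives the coherence theorems for equality and enumeration. Existence is treated in Section~\ref{sec:undec} and the order in Section~\ref{sec:order}. Section~\ref{sec:comp} relates our constructions to earlier ones, and Section~\ref{sec:concl} lists some remaining questions.

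\section{Skew Monoidal Categories on a Signature}
\label{sec:sig}

A \emph{skew monoidal category} has an object $\I$, a bifunctor $\ot$ and natural transformations
\[
\lambda_A : \I \ot A \to A \qquad \rho_A : A \to A \ot \I \qquad
\alpha_{A,B,C} : (A \ot B) \ot C \to A \ot (B \ot C)
\]
subject to five equations:
\begin{gather*}
\lambda_\I \circ \rho_\I = \id \qquad
(A \ot \lambda_B) \circ \alpha \circ (\rho_A \ot B) = \id \qquad
\lambda_{A \ot B} \circ \alpha = \lambda_A \ot B \\
\alpha \circ \rho_{A \ot B} = A \ot \rho_B \qquad
\alpha \circ \alpha = (A \ot \alpha) \circ \alpha \circ (\alpha \ot D).
\end{gather*}

\begin{example}
The objects of $\Delta_\bot$ are the ordinals $n = \{0,\dots,n-1\}$ with $n \geq 1$. Its maps are the monotone functions preserving $0$. The tensor is ordinal sum and the unit is $1$. The associator is the identity, $\lambda$ is the surjection identifying $0$ and $1$, and $\rho$ is the injection omitting the last element.
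\end{example}

\emph{Formulae} are built from a set $\At$ of atoms using $\I$ and $\ot$. For a list $\Gamma = A_1,\dots,A_n$ we put $\sem{A}{\Gamma} = (\cdots(A \ot A_1)\cdots) \ot A_n$. A \emph{signature} $\Sigma$ is a set of \emph{generators} $f : A \to B$, where $A$ and $B$ are any formulae.

The free skew monoidal category $\Fsk(\At,\Sigma)$ has formulae as objects. Its maps are the terms built from generators, $\id$, $\lambda$, $\rho$ and $\alpha$ by $\circ$ and $\ot$, modulo the category laws, functoriality, naturality and the five equations. Any interpretation of the atoms and generators in a skew monoidal category extends uniquely to a strict monoidal functor out of $\Fsk(\At,\Sigma)$. The equations preserve the number of occurrences of each generator. The total number is the \emph{degree} of a map, and maps of degree $0$ are \emph{structural}. We write $\Fsk(\At)$ when $\Sigma$ is empty.

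The focused calculus of \cite{UVZ} has the following rules. Here $X$ is an atom, and $T$ is an atom or the empty stoup $-$.
\begin{gather*}
\infer{\sL{-}{A,\Gamma}{C}}{\sL{A}{\Gamma}{C}} \quad
\infer{\sL{\I}{\Gamma}{C}}{\sL{-}{\Gamma}{C}} \quad
\infer{\sL{A \ot B}{\Gamma}{C}}{\sL{A}{B,\Gamma}{C}} \quad
\infer{\sL{T}{\Gamma}{C}}{\sR{T}{\Gamma}{C}} \\[4pt]
\infer{\sR{X}{\ }{X}}{} \qquad
\infer{\sR{-}{\ }{\I}}{} \qquad
\infer{\sR{T}{\Gamma,\Delta}{A \ot B}}{\sR{T}{\Gamma}{A} & \sL{-}{\Delta}{B}}
\end{gather*}
We use two known results about structural maps.

\begin{theorem}[Uustalu, Veltri and Zeilberger \cite{UVZ}]\label{thm:uvz}
The rule-by-rule interpretation of focused derivations is a bijection between derivations of $\sL{U}{\ }{V}$ and maps $U \to V$ in $\Fsk(\At)$. These derivations form a computable finite list.
\end{theorem}

\begin{theorem}[Lack and Street \cite{LS}]\label{thm:ls}
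The strict monoidal functor $\Fsk(\{X\}) \to \Delta_\bot$ sending $X$ to $1$ is faithful.
\end{theorem}

The \emph{positions} of a formula $A$ are its occurrences of atoms and of $\I$, numbered $0,\dots,|A|-1$ from the left and labelled by the occurring symbol. The label of $0$ is the \emph{head} of $A$. We make the positions into a plane rooted tree: the tree of $A \ot B$ is obtained by attaching the root of $B$ as a new last child to the root of $A$. This identifies formulae with labelled plane rooted trees, numbered in preorder. If $H$ is an atom or $\I$, then $\sem{H}{\Gamma}$ has root $H$ and immediate subtrees $\Gamma$.

Write $u \anc v$ if $v$ is a descendant of $u$, allowing $v = u$. Being numbered in preorder means that the descendants of each $u$ form an interval $[u,r(u)]$. Let $p(v)$ be the parent of $v \neq 0$. It is convenient to put $p(|A|) = 0$ as well. We will often use the following facts:
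\begin{align}
u \leq v \leq w \text{ and } u \anc w &\implies u \anc v, \label{eq:int}\\
u < m \leq w \text{ and } u \anc w &\implies u \anc m-1 \text{ and } u \anc p(m). \label{eq:par}
\end{align}

\begin{definition}
A \emph{tree map} $\varphi : U \to V$ is a monotone function on positions with $\varphi(0)=0$ such that
\begin{itemize}
\item[(T1)] $u \anc v$ implies $\varphi(u) \anc \varphi(v)$;
\item[(T2)] $\varphi$ restricts to a label-preserving bijection between the atomic positions of its domain and codomain, and each atomic position is the last element of its fibre.
\end{itemize}
\end{definition}

It suffices to check (T1) on edges, that is, for $u = p(v)$. Parallel tree maps agree on atomic positions, and a monotone function lying pointwise between two tree maps satisfies (T2).

Sending all atoms to $1 \in \Delta_\bot$ gives each structural map a function on positions. The next statement is a version of the explicit description of \cite{BL}. We prove it in the form that we need.

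\begin{proposition}\label{prop:tree}
This assignment is a bijection between maps $U \to V$ in $\Fsk(\At)$ and tree maps $U \to V$.
\end{proposition}
\begin{proof}
The functions of $\id$, $\lambda$, $\rho$, $\alpha$ are tree maps, and tree maps are closed under composition and tensor. Distinct focused derivations of a sequent stay distinct when all atoms are renamed to $X$. Hence Theorems~\ref{thm:uvz} and~\ref{thm:ls} give injectivity.

We realize a tree map $\varphi : U \to V$ by induction on $|U|+|V|$. Write $U = \sem{H}{\Gamma}$, where $H$ is the head. Suppose first that $|U|>1$ and $\varphi(1)=0$. Then $H = \I$ by (T2), and $\Gamma = A,\Gamma'$. So $\varphi$ is the function of $\sem{\lambda_A}{\Gamma'} : U \to \sem{A}{\Gamma'}$ followed by the tree map $v \mapsto \varphi(v+1)$.

Otherwise $\varphi^{-1}(0) = \{0\}$. If $|V|=1$, then $\varphi$ is an identity. If $V = V_1 \ot V_2$, then (T1) gives a splitting $\Gamma = \Gamma_1,\Gamma_2$ such that exactly the positions of $\Gamma_2$ are sent to $V_2$. One use of $\rho$, followed by associators, gives a map $U \to \sem{H}{\Gamma_1} \ot \sem{\I}{\Gamma_2}$ whose function skips the new unit. Then $\varphi$ is this function followed by $\varphi_1 \ot \varphi_2$, where the tree maps $\varphi_1,\varphi_2$ are restrictions of $\varphi$ and $\varphi_2$ sends the new unit to the root of $V_2$.
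\end{proof}

From now on we specify structural maps by tree maps.

A \emph{frame} $C$ is a formula with exactly one occurrence of a fresh atom $\hx$, its \emph{hole}. Substitution for $\hx$ is an endofunctor $C[-]$ of $\Fsk(\At,\Sigma)$. The tree of $C[A]$ is the union of the trees of $C$ and $A$, with the root of $A$ identified with the hole. The other positions of $A$ directly follow the hole, and have no descendants outside $A$. A tree map $\kappa : C \to C'$ between frames yields structural maps $\kappa[A] : C[A] \to C'[A]$. By induction on a term for $\kappa$, the map $\kappa[A]$ acts as $\kappa$ on the positions of $C$ and as the identity on $A$, and
\begin{equation}\label{eq:nat}
C'[f] \circ \kappa[A] = \kappa[B] \circ C[f] \qquad \text{for all } f : A \to B.
\end{equation}

\section{A Calculus of Canonical Derivations}
\label{sec:canon}

To apply a generator $f : A \to B$ inside $U$, we need a structural map $U \to C[A]$. There can be infinitely many of these, but \eqref{eq:nat} lets us postpone most of their work until after $f$. The next definition isolates the part that must be done beforehand. Adapting terminology from \cite{BL:multi}, we call $f$ \emph{tight} if the head of $A$ is an atom, and \emph{loose} if it is $\I$.

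\begin{definition}
A \emph{redex} $s$ of $U$ consists of a generator $f : A \to B$, numbers $1 \leq m \leq j \leq |U|$, and a monotone function $\mu$ from $J = [m,j)$ to the non-root positions of $A$, such that
\begin{itemize}
\item[(R1)] $J$ is closed under descendants;
\item[(R2)] $\mu$ satisfies (T1) and (T2);
\item[(R3)] if $f$ is tight, then position $m-1$ is labelled by the head of $A$.
\end{itemize}
Put $i = m-1$ if $f$ is tight and $i = m$ if $f$ is loose. The interval $[i,j)$, which may be empty, is the \emph{span} of $s$. We write $i(s)$, $j(s)$, $J(s)$ and so on for the data of $s$.
\end{definition}

A redex determines a frame $C_s$ with the hole at position $i$. First delete $J$ from $U$. If $f$ is tight, relabel position $m-1$ by $\hx$. If $f$ is loose, insert a childless position $\hx$ in the place of $J$, with parent $p(m)$ as computed in $U$. The result is still numbered in preorder. Indeed $p(m) \anc m-1$, and by \eqref{eq:par} every $u<m$ with a descendant beyond the hole is an ancestor of the hole.

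Let $\theta_s : U \to C_s[A]$ act as $\mu$ on $J$ and send every other position to its copy in $C_s$. This is a tree map. The only point not immediate from the definition is (T1) for an edge from $u \notin J$ to $v \in J$, and in that case $u \anc \hx$ by \eqref{eq:par}. We define
\[
U \cdot s = C_s[B] \qquad\qquad \step\, s = C_s[f] \circ \theta_s : U \to U \cdot s.
\]

\begin{example}\label{ex:redex}
Let $f : \I \ot Y \to Z$ and $U = (X \ot \I) \ot Y$. There are two redexes. The first has $J = \{2\}$ and frame $(X \ot \I) \ot \hx$. The second has $J = \{1,2\}$ and frame $X \ot \hx$. In both cases the unit consumed by $f$ is newly created. The map $(X \ot f) \circ \alpha$ is the first step followed by the structural map $(X \ot \I) \ot Z \to X \ot Z$.
\end{example}

Our calculus has sequents $U \longrightarrow_k V$, where $k$ is a natural number. Its first rule applies a generator, and its second passes to the focused calculus:
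\[
\infer[(s \text{ a redex of } U,\ j(s) > k)]{U \longrightarrow_k V}{U \cdot s \longrightarrow_{i(s)} V}
\qquad\qquad
\infer{U \longrightarrow_k V}{\sL{U}{\ }{V}}
\]
The redex is part of the rule instance. A \emph{canonical derivation} from $U$ to $V$ is a derivation of $U \longrightarrow_0 V$. It amounts to a sequence of successive redexes $s_1,\dots,s_n$ with
\begin{equation}\label{eq:canon}
j(s_{k+1}) > i(s_k) \qquad (1 \leq k < n),
\end{equation}
followed by a focused derivation of a structural map $\theta$. It \emph{denotes} the map $\theta \circ \step\, s_n \circ \dots \circ \step\, s_1$. Condition \eqref{eq:canon} forbids a step to take place entirely to the left of the output of the preceding step.

Completeness rests on two lemmata.

\begin{lemma}[Postponement]\label{lem:post}
Let $f : A \to B$ be a generator and $\theta : U \to C[A]$ a structural map. There are a redex $s$ of $U$ and a tree map $\kappa : C_s \to C$ with $C[f] \circ \theta = \kappa[B] \circ \step\, s$.
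\end{lemma}
\begin{proof}
Let $c$ be the position of the hole in $C$. Let $m$ be the number of positions $u$ with $\theta(u) \leq c$, and $j$ the number with $\theta(u) < c+|A|$. Then $J = [m,j)$ is the preimage of the non-root positions of $A$, so it is closed under descendants. The restriction $\mu$ of $\theta$ satisfies (R2). If $f$ is tight, then by (T2) the fibre over $c$ ends in a position labelled by the head of $A$, and this position is $m-1$. So we have a redex $s$.

Let $\kappa$ send the hole to the hole and every other position $u$ to $\theta(u)$, which is a position of $C$. This function is monotone and preserves the root. The hole is last in its fibre, by the choice of $m$ and $j$. The other fibres are those of $\theta$, so (T2) holds. Condition (T1) is inherited from $\theta$, except for the new edge from $p(m)$ to the hole in the loose case. If $m = |U|$, that edge starts at the root and there is nothing to prove. Otherwise $\theta(p(m)) \leq c < \theta(m)$ and $\theta(p(m)) \anc \theta(m)$, so $\theta(p(m)) \anc c$ by \eqref{eq:int}.

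Now $\theta = \kappa[A] \circ \theta_s$ by Proposition~\ref{prop:tree}, and \eqref{eq:nat} gives the claim.
\end{proof}

\begin{lemma}[Exchange]\label{lem:exch}
Let $s$ be a redex of $U$, and let $t$ be a redex of $U \cdot s$ with $j(t) \leq i(s)$. There are redexes $t'$ of $U$ and $s'$ of $U \cdot t'$, with the same generators as $t$ and $s$, such that $i(s') > i(t)$, $(U \cdot t') \cdot s' = (U \cdot s) \cdot t$ and
\[
\step\, s' \circ \step\, t' = \step\, t \circ \step\, s.
\]
\end{lemma}
\begin{proof}
Let the generators of $s$ and $t$ be $f : A \to B$ and $g : A' \to B'$. We call their holes $\hx$ and $\hy$.

By \eqref{eq:par}, condition (R1) is equivalent to $p(j) \notin J$. So being a redex depends only on the labels of the positions $<j$ and the parents of the positions $\leq j$. The formulae $U$, $C_s$ and $C_s[B]$ have the same labels below $i(s)$ and the same parents up to $i(s)$. When $i(s) = |U|$, this holds by our convention on $p$. Hence the data of $t$ also define a redex $t'$ of $U$ and a redex $t''$ of $C_s$.

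On the other hand, (R1)--(R3) refer only to the labels and the ancestor order of the positions $\geq i$. The positions $\geq j(t)$ of $U$ form a final segment of both $C_{t'}[B']$ and $C_{t'}$, with their labels and ancestor order unchanged. Shifting $s$ along with this segment gives a redex $s'$ of $C_{t'}[B']$ and a redex $s''$ of $C_{t'}$. We have
\[
i(s') = i(s) - (j(t)-i(t)) + |B'| > i(t).
\]

The redexes $t''$ and $s''$ have the same frame, a formula $D[\hy,\hx]$ with two holes. In both cases it arises from $U$ by deleting $J(t)$ and $J(s)$ and making the two holes, with $\hy$ before $\hx$. The hole of a tight generator is the same relabelled position of $U$ in both cases. The hole of a loose generator gets the parent $p(m)$ computed in $U$ in both cases. For $\hy$ this is because $m(t) \leq i(s)$. For $\hx$ it is because position $m(s) \geq j(t)$ keeps its parent in $C_{t'}$; if $m(s) = |U|$, the parent is the root either way.

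Filling a hole does not change the parent of any existing position. So $t$ has frame $D[\hy,B]$ and $\theta_t = \theta_{t''}[B]$, while $s'$ has frame $D[B',\hx]$ and $\theta_{s'} = \theta_{s''}[B']$. Both composites therefore end in $D[B',B]$. By \eqref{eq:nat} and functoriality,
\begin{align*}
\step\, t \circ \step\, s &= D[g,B] \circ \theta_{t''}[B] \circ C_s[f] \circ \theta_s = D[g,f] \circ \theta_{t''}[A] \circ \theta_s, \\
\step\, s' \circ \step\, t' &= D[B',f] \circ \theta_{s''}[B'] \circ C_{t'}[g] \circ \theta_{t'} = D[g,f] \circ \theta_{s''}[A'] \circ \theta_{t'}.
\end{align*}
The two structural maps $U \to D[A',A]$ on the right act as $\mu(t)$ on $J(t)$, act as $\mu(s)$ on $J(s)$, and send all other positions to their copies. They are equal by Proposition~\ref{prop:tree}.
\end{proof}

\begin{theorem}[Completeness]\label{thm:cmplt}
Every map of $\Fsk(\At,\Sigma)$ is denoted by a canonical derivation.
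\end{theorem}
\begin{proof}
By functoriality of $\ot$, every map is a composite of structural maps and maps $C[f]$ with $f \in \Sigma$. Applying Lemma~\ref{lem:post} to each generator in turn, starting from the domain $U$, we write it as $\theta \circ \step\, s_n \circ \dots \circ \step\, s_1$.

If \eqref{eq:canon} fails at $k$, apply Lemma~\ref{lem:exch} to $s_k$ and $s_{k+1}$. This increases $i(s_{k+1})$ and leaves the later redexes unchanged, so the tuple $(i(s_n),\dots,i(s_1))$ increases lexicographically. Its entries are bounded by $|U|$ plus the total size of the codomains of the $n$ generators. Hence the process stops.
\end{proof}

\section{A Faithful Model of Wirings}
\label{sec:wir}

A map of $\Delta_\bot$ can be presented by writing each fibre as a word. We now allow these words to contain letters produced by generators.

\begin{definition}
Let $n,n' \geq 1$. A \emph{wiring} $\omega : n \to n'$ has a finite set of \emph{boxes} $b$, each labelled by a generator $A_b \to B_b$.
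\begin{itemize}
\item Its \emph{letters} are the numbers $0,\dots,n-1$ and the symbols $b_v$ for $0 \leq v < |B_b|$.
\item Its \emph{slots} are the \emph{outer} slots $0,\dots,n'-1$ and the symbols $b^u$ for $1 \leq u < |A_b|$.
\end{itemize}
The wiring assigns a possibly empty word to each slot. Every letter must occur exactly once in total, and the word $\omega(0)$ must begin with the letter $0$. Wirings that differ by a renaming of boxes are identified.
\end{definition}

To form $\omega' \circ \omega$, take the disjoint union of the boxes, keep the words in the box slots of $\omega$, and replace each numerical letter $v$ in the words of $\omega'$ by $\omega(v)$. The tensor places two wirings side by side, shifting the numerical letters and outer slots of the second. Substitution is associative and commutes with juxtaposition. So we obtain a category $\Wir(\Sigma)$ with a strictly associative tensor.

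Listing each fibre in increasing order embeds $\Delta_\bot$ in $\Wir(\Sigma)$, preserving the tensor. We take the unit and the constraints from $\Delta_\bot$, so the five equations hold. For naturality of $\rho$, both $\rho \circ \omega$ and $(\omega \ot 1) \circ \rho$ are $\omega$ with an extra, empty outer slot. For naturality of $\lambda$, both $\omega \circ \lambda$ and $\lambda \circ (1 \ot \omega)$ increase the numerical letters of $\omega$ by one and insert a letter $0$. The first inserts it just before the letter $1$, and the second at the start of outer slot $0$. These places agree by the condition on $\omega(0)$. Thus $\Wir(\Sigma)$ is skew monoidal.

Let $\wir : \Fsk(\At,\Sigma) \to \Wir(\Sigma)$ be the strict monoidal functor that sends every atom to $1$, and a generator $f : A \to B$ to the wiring $|A| \to |B|$ with one box $b$, labelled $f$, and
\[
\omega(0) = 0\,b_0 \qquad \omega(v) = b_v \quad (v \geq 1) \qquad \omega(b^u) = u.
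\]
By the definition of $\theta_s$, postcomposing a wiring $\omega$ with $\wir(\step\, s)$ adds a box $b$ and has the following effect.
\begin{itemize}
\item[(W1)] The outer words $\omega(i),\dots,\omega(j-1)$ are replaced by the $|B|$ outer words $z\,b_0,\ b_1,\ \dots,\ b_{|B|-1}$. Here $z = \omega(i)$ if $f$ is tight, and $z$ is empty if $f$ is loose.
\item[(W2)] The slot $b^u$ receives the concatenation, in order, of the words $\omega(v)$ with $\mu(v) = u$.
\end{itemize}

\begin{example}
For distinct generators $f,g : \I \to \I$ with boxes $b,c$, the maps $g \circ f$ and $f \circ g$ have the words $0\,b_0\,c_0$ and $0\,c_0\,b_0$, so they differ. In Example~\ref{ex:redex}, the map $(X \ot f) \circ \alpha$ has $\omega(1) = 1\,b_0$ and $\omega(b^1) = 2$. The second step is a parallel map with $\omega(1) = b_0$ and $\omega(b^1) = 1\,2$.
\end{example}

\begin{lemma}[Reconstruction]\label{lem:recon}
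A canonical derivation from $U$ to $V$ is determined by the wiring of the map that it denotes.
\end{lemma}
\begin{proof}
Let the derivation consist of $s_1,\dots,s_n$ and $\theta$. Let $\omega$ be its wiring, and $\omega_k$ the wiring of its first $k$ steps.

Call a letter \emph{sticky} if it is $b_0$ for a box with a tight label. A \emph{strand} is a non-sticky letter followed by any number of sticky letters. A concatenation of strands can be cut into strands in only one way. By (W1) and induction, every outer word of every $\omega_k$ is a strand. The outer word $\omega(v)$ is the concatenation of the strands $\omega_n(u)$ with $\theta(u) = v$. Cutting the outer words of $\omega$ therefore recovers $\omega_n$ and the function $\theta$.

Next we find the last box, assuming $n \geq 1$. Say that $b$ is \emph{exposed at $q$} if the outer words numbered $q,\dots,q+|B_b|-1$ end in $b_0,\dots,b_{|B_b|-1}$, respectively. In $\omega_n$, the box of $s_n$ is exposed at $i(s_n)$. We claim that any other box exposed in $\omega_n$ is exposed at a smaller number.

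Suppose that $b$ is the box of $s_l$, where $l<n$, and that it is exposed in $\omega_n$. Put $q = i(s_l)$, and consider the block of $|B_b|$ outer words created by $s_l$. No later span contains a word of this block. Otherwise that word would be extended or moved into a box slot, and its last letter would never again end an outer word. Nor can a later step have an empty span strictly inside the block. It would put an outer word between two words of the block, and these would stay apart, since each step inserts at least one word in place of those it removes. So each later step lies entirely to the left or entirely to the right of the block.

Suppose that the block starts at $q$ in $\omega_k$ and that $i(s_k) \geq q$, as is the case for $k=l$. Then $j(s_{k+1}) > q$ by \eqref{eq:canon}, so $s_{k+1}$ is not to the left of the block. Thus $i(s_{k+1}) \geq q+|B_b|$, and the block still starts at $q$ in $\omega_{k+1}$. By induction, $b$ is exposed at $q < i(s_n)$ in $\omega_n$. This proves the claim.

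So $\omega_n$ determines the box $b$ of $s_n$, its generator, and $i(s_n)$, and hence also $m(s_n)$. By (W2), cutting the words in the slots $b^u$ into strands gives the length of $J(s_n)$ and the function $\mu(s_n)$. We now know $s_n$, and undoing (W1) and (W2) gives $\omega_{n-1}$. Repeating this recovers all the redexes. Together with $U$ they determine the domain of $\theta$. Finally, Proposition~\ref{prop:tree} and Theorem~\ref{thm:uvz} determine the focused derivation from the function $\theta$.
\end{proof}

In the next theorem, the size of a term includes the domain and codomain of each of its constants. Time is measured on a unit-cost random access machine.

\begin{theorem}[Coherence: equality]\label{thm:eq}
Let $\Sigma$ be any signature.
\begin{enumerate}
\item Every map of $\Fsk(\At,\Sigma)$ has exactly one canonical derivation.
\item The functor $\wir$ is faithful.
\item Equality of two parallel maps, given as terms, is decidable in linear time.
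\end{enumerate}
\end{theorem}
\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{thm:cmplt} and Lemma~\ref{lem:recon}.

For (3), compute the wiring of a term recursively. Store each word as a doubly linked list, and keep ordered lists of the numerical letters and of the outer slots, without numbering them. A constant takes time proportional to its size, and a tensor takes constant time. A composition through $B$ takes $|B|$ splicing operations, each of which destroys a letter created at a constant. The total time is linear.

To compare two wirings, we name their boxes canonically. Read the outer words in order. On first meeting a letter of a box, give that box the next unused number and append its slots to the reading queue. Every box is met: in a canonical derivation, the letter $b_0$ of each box ends up in an outer slot or in a slot of a later box. The resulting list of words and labels has linear size and characterizes the wiring up to renaming.
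\end{proof}

\begin{corollary}
An equation between terms holds under all interpretations of atoms and generators in skew monoidal categories if and only if it holds under all interpretations in strictly associative ones. In $\Fsk(\At,\Sigma)$, the associator is monic and epic.
\end{corollary}
\begin{proof}
The faithful strict monoidal functor $\wir$ sends $\alpha$ to an identity.
\end{proof}

\begin{theorem}[Coherence: enumeration]\label{thm:enum}
Given a finite signature $\Sigma$, formulae $U,V$ and a number $n$, one can compute a finite list in which each map $U \to V$ of degree $n$ appears exactly once. Hence every homset can be enumerated without repetition.
\end{theorem}
\begin{proof}
Every formula has a computable finite set of redexes. List the sequences of $n$ successive redexes satisfying \eqref{eq:canon}, and complete each in all possible ways using Theorem~\ref{thm:uvz}. Then apply Theorem~\ref{thm:eq}(1).
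\end{proof}

For empty $\Sigma$ there are no redexes, and canonical derivations are just the focused derivations of \cite{UVZ}.

\section{An Undecidable Existence Problem}
\label{sec:undec}

The associative Lambek calculus with non-logical axioms can simulate string rewriting directly, whereas the non-associative one is decidable in polynomial time \cite{Bus}. The direct simulation fails in our setting, since structural maps cannot undo the bracketing needed to apply a rule. We simulate a queue instead, following the idea of Post's normal systems \cite{Post43}.

We use the following classical fact \cite{Post47}. There are a finite alphabet $\mathcal A$, a finite set $R$ of rewrite rules $(u,v)$ with $u,v$ non-empty, and a word $w$, such that $\{z \mid w \Rightarrow_R^* z\}$ is undecidable.

Given any such $\mathcal A$, $R$ and $w$, take as atoms the letters of $\mathcal A$ and three new symbols $\#$, $S$, $T$. Below, $c$ ranges over $\mathcal A \cup \{\#\}$. For words over these letters, define
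\[
N_\varepsilon[F] = F \qquad N_{cy}[F] = N_y[c \ot F],
\]
so that $N_{yv}[F] = N_v[N_y[F]]$. Let $P$ consist of $R$ and all pairs $(c,c)$. The signature $\Sigma_{R,w}$ has the generators
\[
S \to \sem{N_v[S]}{u} \quad ((u,v) \in P) \qquad\quad
S \to N_{w\#}[T] \qquad\quad
c \ot (T \ot c) \to T.
\]

\begin{lemma}\label{lem:post-system}
For $z \in \mathcal A^*$, there is a map $\sem{S}{z\#} \to T$ over $\Sigma_{R,w}$ if and only if $w \Rightarrow_R^* z$.
\end{lemma}
\begin{proof}
Iterating $\alpha$ gives maps $N_y[F] \ot G \to N_y[F \ot G]$. Hence we have maps $N_{cy}[T] \ot c \to N_y[c \ot (T \ot c)] \to N_y[T]$, and by iteration
\begin{equation}\label{eq:cancel}
\sem{N_{uy}[T]}{u} \to N_y[T].
\end{equation}
Call $y$ \emph{reachable} if there is a map $S \to N_y[T]$. The word $w\#$ is reachable. If $uy$ is reachable and $(u,v) \in P$, then $yv$ is reachable, by
\[
S \to \sem{N_v[S]}{u} \to \sem{N_{uyv}[T]}{u} \to N_{yv}[T].
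\]
The pairs $(c,c)$ rotate a word, so reachable words are closed under rewriting by $R$ at any place. Thus $w \Rightarrow_R^* z$ makes $z\#$ reachable, and \eqref{eq:cancel} gives $\sem{S}{z\#} \to \sem{N_{z\#}[T]}{z\#} \to T$.

Conversely, structural maps preserve the list of atoms of a formula. The generators act on this list by the rules $S \to \bar v S u$, $S \to \#\bar w T$ and $cTc \to T$, where the bar denotes reversal. A rewriting sequence from $Sz\#$ to $T$ uses some rules of the first kind, then the second rule, and then only rules of the third kind. So there are pairs $(u_1,v_1),\dots,(u_n,v_n)$ in $P$ with
\[
w\,\#\,v_1 \cdots v_n = u_1 \cdots u_n\,z\,\#.
\]
Splitting at the pairs $(\#,\#)$, write $u_1 \cdots u_n = x_0\#\cdots\#x_k$ and $v_1 \cdots v_n = y_0\#\cdots\#y_k$, where $x_l \Rightarrow_R^* y_l$ for each $l$. The displayed equation forces $y_k$ to be empty. So $x_k$ is empty too, because all rules have non-empty sides. The equation now says that $(w,y_0,\dots,y_{k-1}) = (x_0,\dots,x_{k-1},z)$. Hence $w \Rightarrow_R^* z$.
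\end{proof}

\begin{theorem}[Undecidability of existence]\label{thm:undec}
There is a finite signature, not mentioning $\I$, for which it is undecidable whether there is a map between two given formulae.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:post-system} to the undecidable system above.
\end{proof}

In particular, no computable bound on the degree turns Theorem~\ref{thm:enum} into a test for existence.

\section{An Inequational Theory on Derivations}
\label{sec:order}

Let $\preccurlyeq$ be the least preorder on parallel maps of $\Fsk(\At,\Sigma)$ that is preserved by $\circ$ and $\ot$ and satisfies, for all $A$ and $B$,
\begin{align}
\id_{(A \ot \I) \ot B} &\preccurlyeq (\rho_A \ot \lambda_B) \circ \alpha_{A,\I,B}, \label{eq:o1}\\
\id_{A \ot (\I \ot B)} &\preccurlyeq \alpha_{A,\I,B} \circ (\rho_A \ot \lambda_B). \label{eq:o2}
\end{align}
These orient two of the three basic pairs of unequal maps in \cite[Section~2]{UVZ}. In both cases the right-hand side sends the displayed unit to the root of $B$ and fixes all other positions. We write $\leq$ for the pointwise order on tree maps, which is the order induced by the functor of Lack and Street.

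\begin{lemma}\label{lem:move}
Let $\chi,\chi' : U \to V$ be tree maps that agree outside a set $D$ and have constant values $a<a'$ on $D$. Suppose that $D$ is the set of all descendants of a position $v$, or that $D = \{v\}$. Then $\chi \preccurlyeq \chi'$.
\end{lemma}
\begin{proof}
The set $D$ contains neither the root nor an atomic position. Since $v \neq 0$, we can write $U = C[A \ot E]$, where $E$ is the subtree at $v$.

If $D$ is the whole of $E$, let $U' = C[(A \ot \I) \ot \I]$, and call the two displayed units $v'$ and $v''$. Otherwise $D = \{v\}$ and $v$ has the child $v+1$. Then let $U' = C[A \ot (\I \ot E)]$, let $v'$ be the displayed unit, and let $v''$ be the root of $E$. In this second case $a \anc a'$, as both are ancestors of $\chi(v+1) = \chi'(v+1)$.

Let $\eta : U \to U'$ send $D$ to $v'$ and all other positions to their copies. Let $\xi : U' \to V$ send $v'$ to $a$ and $v''$ to $a'$, and agree with $\chi$ elsewhere. Both are tree maps. For $\xi$, every edge other than an edge from $v'$ to $v''$ is mapped as by $\chi$ or by $\chi'$, and we have just checked that edge. Now $\chi = \xi \circ \eta$ and $\chi' = \xi \circ C[e] \circ \eta$, where $e$ is the right-hand side of \eqref{eq:o1} in the first case and of \eqref{eq:o2} in the second.
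\end{proof}

\begin{theorem}[Coherence: inequality]\label{thm:order}
For parallel maps of $\Fsk(\At)$, we have $\varphi \preccurlyeq \psi$ if and only if $\varphi \leq \psi$. In particular, $\preccurlyeq$ is a partial order there.
\end{theorem}
\begin{proof}
The pointwise order satisfies \eqref{eq:o1} and \eqref{eq:o2}, and is preserved by $\circ$ and $\ot$. This gives one direction.

For the other, suppose that $\varphi \leq \psi$ and $\varphi \neq \psi$. We use induction on $\sum_u (\psi(u)-\varphi(u))$. Let $v$ be the first position where the two maps differ. It suffices to find $\chi,\chi'$ as in Lemma~\ref{lem:move} with $\varphi \leq \chi$ and $\chi' \leq \psi$.
\begin{itemize}
\item Case $\varphi(v) \anc \psi(v)$. Let $\chi' = \psi$, and obtain $\chi$ from $\psi$ by changing its value at $v$ to $\varphi(v)$. The edge into $v$ is mapped as by $\varphi$. For a child $u$ of $v$ we have $\varphi(v) \anc \psi(v) \anc \psi(u)$.
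\item Otherwise $a = r(\varphi(v))$ is less than $a' = \psi(v)$. On the set $D$ of descendants of $v$ we have $\varphi \leq a < a' \leq \psi$. Let $\chi$ and $\chi'$ have the values $a$ and $a'$ on $D$, and agree with $\psi$ elsewhere. Only the edge into $v$ needs checking. We have $\psi(p(v)) \anc a'$ and $\psi(p(v)) = \varphi(p(v)) \leq a$, so $\psi(p(v)) \anc a$ by \eqref{eq:int}.
\end{itemize}
In both cases $\chi$ and $\chi'$ are monotone, because $\psi(v-1) = \varphi(v-1)$. They satisfy (T2), because they lie between $\varphi$ and $\psi$.
\end{proof}

The third pair in \cite{UVZ} is thereby oriented as $\rho_\I \circ \lambda_\I \preccurlyeq \id_{\I \ot \I}$.

We turn to preferred derivations. Assume that $U$ and $V$ have the same list of atoms, as is necessary for a structural map to exist. If $u$ is the $k$th atomic position of $U$, let $\ell(u)$ be the $k$th atomic position of $V$. If $u$ is a unit, let $\ell(u) = \ell(u')+1$, where $u'$ is the last atomic position before $u$, and let $\ell(u)=0$ if there is none. Then $\ell$ is monotone. A monotone function $\psi$ satisfies (T2) exactly when $\psi \geq \ell$, with equality at atomic positions. Starting from $\gamma(-1)=0$, define a partial function from positions of $U$ to positions of $V$ by
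\[
\gamma(u) = \min\{\, a \mid a \geq \gamma(u-1),\ a \geq \ell(u),\ r(a) \geq \ell(r(u)) \,\}.
\]

\begin{theorem}[Preferred derivations]\label{thm:least}
The homsets of $\Fsk(\At)$ have binary meets, computed pointwise. For $U$ and $V$ as above, there is a map $U \to V$ if and only if $\gamma$ is total, $\gamma(0)=0$, and $\gamma = \ell$ on atomic positions. In that case $\gamma$ is the least map. It can be computed, and existence decided, in time $O(|U|+|V|)$.
\end{theorem}
\begin{proof}
The pointwise minimum of two tree maps $\varphi,\psi$ is monotone, preserves $0$ and satisfies (T2). Let $u \anc v$, and say $\varphi(u) \leq \psi(u)$. Then $\min(\varphi(v),\psi(v))$ lies between $\varphi(u)$ and $\varphi(v)$, so \eqref{eq:int} gives (T1).

If $\psi$ is a tree map, then $r(\psi(u)) \geq \psi(r(u)) \geq \ell(r(u))$. By induction on $u$, the value $\psi(u)$ is a candidate in the definition of $\gamma(u)$. So $\gamma$ is total and $\ell \leq \gamma \leq \psi$. This gives the stated conditions and minimality.

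Conversely, assume the conditions. Only (T1) remains to be shown. Fix $u$ and put $a = r(\gamma(u))$. For every descendant $v$ of $u$,
\[
r(a) = a \geq \ell(r(u)) \geq \ell(r(v)) \geq \ell(v).
\]
By induction on $v \in [u,r(u)]$, it follows that $\gamma(v) \leq a$. Hence $\gamma(u) \anc \gamma(v)$. Finally, $\gamma$ is monotone, so once $r$ and $\ell$ are tabulated it is computed by one scan through $U$ and $V$.
\end{proof}

\begin{example}
The tree maps $\I \ot ((\I \ot X) \ot \I) \to (\I \ot (X \ot \I)) \ot \I$ have the value lists $(0,0,1,2)$, $(0,0,1,3)$ and $(0,1,1,2)$. None is greatest. So the greatest derivation anticipated in \cite{UVZ} always exists for the opposite of $\leq$, but not always for $\leq$ itself.
\end{example}

In the presence of generators, $\preccurlyeq$ need not be antisymmetric. For any $f,g : \I \to \I$, naturality and $\rho_\I \circ \lambda_\I \preccurlyeq \id$ give
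\[
f \circ g = \lambda \circ (f \ot \I) \circ \rho \circ \lambda \circ (\I \ot g) \circ \rho
\preccurlyeq \lambda \circ (f \ot g) \circ \rho = g \circ f,
\]
and symmetrically $g \circ f \preccurlyeq f \circ g$. Decidability survives nonetheless.

\begin{theorem}
For every signature, the relation $\preccurlyeq$ is decidable.
\end{theorem}
\begin{proof}
Call a pair \emph{elementary} if it has the form $(g \circ \varphi \circ h,\ g \circ \psi \circ h)$, where $\varphi \leq \psi : W \to W'$ are structural. Elementary pairs include \eqref{eq:o1} and \eqref{eq:o2}. They are closed under composition with maps and under tensoring with identities. By Theorem~\ref{thm:order}, their reflexive-transitive closure is $\preccurlyeq$.

Related maps use the same generators equally often. So we may assume that $\Sigma$ is finite, and work in the finite set of maps $U \to V$ of a given degree $n$. It suffices to compute the elementary pairs in this set.

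By Theorem~\ref{thm:cmplt}, after absorbing a structural factor into $\varphi$ and $\psi$, we may assume that $h$ is a composite of at most $n$ steps. There are finitely many of these. The union of the images of $\varphi$ and $\psi$ contains the root and all atomic positions of $W'$. With the induced ancestor order it is a tree, its inclusion is a tree map, and the corestrictions of $\varphi$ and $\psi$ are tree maps. Absorbing the inclusion into $g$, we may assume that $|W'| \leq 2|W|$. Since $W'$ has the same atoms as $W$, this leaves finitely many choices for $W'$, $\varphi$ and $\psi$. Theorem~\ref{thm:enum} lists the choices for $g$, and Theorem~\ref{thm:eq} identifies the resulting composites.
\end{proof}

\section{Comparison with Earlier Coherence Theorems}
\label{sec:comp}

On structural maps, $\wir$ is the functor of Lack and Street \cite{LS}, and canonical derivations are those of \cite{UVZ}. We have used both theorems as the degree $0$ case. Lack and Street pass from one object to an arbitrary generating category by means of clubs. That argument concerns generating maps between atoms, which commute with all structural maps. For general signatures, Lemma~\ref{lem:post} takes the place of this commutation. It is in the spirit of generic factorizations \cite{Web}. The use of functions with ordered fibres is familiar from the theory of non-commutative sets \cite{Pir}. Graphical calculi for skew monoidal categories are discussed in an expository post by Offord \cite{Off}.

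Ordering independent steps from left to right goes back to work on rewriting systems \cite{Gri}. For free monoidal categories on a signature, Delpeuch and Vicary \cite{DV} normalize string diagrams by directed exchanges, and decide equality of boundary-connected diagrams in linear time. Our exchange and comparison procedures follow the same ideas. The additional work in the skew case lies in the non-invertible structural maps between the generators, which cannot be suppressed. In return, no connectedness hypothesis is needed. The unit occupies a position, so every generator has an output and every box is connected to the outer slots.

Finally, \eqref{eq:o1} and the second of the five equations say that $(A \ot \lambda_B) \circ \alpha$ is left adjoint to $\rho_A \ot B$. This resembles Kock's condition for monads whose structures are adjoint to units \cite{Kock}.

\section{Conclusion and Future Work}
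\label{sec:concl}

We have extended the coherence theorem for skew monoidal categories from sets of atoms to all signatures. Each map has a unique canonical derivation, equality is decidable in linear time, and over a finite signature the maps of each degree can be listed. Decidability of existence is lost. For structural maps, we have also axiomatized the pointwise order and computed the least element of each non-empty homset.

Our decision procedure for $\preccurlyeq$ over a signature is an exhaustive search, and we do not know the complexity of that problem. It would also be useful to characterize the signatures for which existence is decidable. Lastly, we have not treated generating maps in the closed or partially normal settings, where Lemma~\ref{lem:post} would need a different notion of redex.

\end{document}
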